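# Dynamic fluctuations, a steady-state sum rule, and the subcritical exponent of the Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the order parameter $\Delta$ of $N$ Kuramoto oscillators below the synchronization threshold $K_c$, with intrinsic frequencies placed at the quantiles of a unimodal density. Time averages are taken before the limit $N\to\infty$. Linear theory predicts that the dynamic fluctuation diverges as $(K_c-K)^{-\gamma'}$ with $\gamma'=1$, whereas simulations have given $\gamma'\simeq\frac14$. We prove that it grows at most logarithmically. Our one assumption on the steady state is $N\langle\Delta^4\rangle\to0$, which excludes macroscopic bursts and holds whenever the Binder ratio is bounded. An exact sum rule yields an explicit bound on the whole power spectrum, and this bound lies strictly below the linear prediction at every frequency. For Gaussian frequencies it gives $N\langle\Delta^2\rangle\le\frac{\pi}{6}\ln\frac1{K_c-K}+O(1)$. The finite-size scaling exponents $\frac54$ and $\frac32$ measured at the transition therefore cannot describe its subcritical side.

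## I. INTRODUCTION

We return to the Kuramoto model [1] to ask how the fluctuations of its order parameter grow as the coupling $K$ approaches $K_c$ from below. The growth is conventionally described by an exponent $\gamma'$. Its value is unsettled for the *regular* frequency distribution, in which the $N$ frequencies sit at equally spaced quantiles of a density $g(\omega)$.

Daido's perturbation theory [2] gives $\gamma'=1$, as do later kinetic and shot-noise theories [3,4]. These treat the oscillators as independent sources whose signal is amplified by the linear response of the population. Hong, Chaté, Tang and Park [5] confirmed $\gamma'=1$ numerically for randomly drawn frequencies. For regular frequencies they found instead $\gamma'\simeq\frac14$ and a finite-size scaling (FSS) exponent $\bar\nu\simeq\frac54$, and left these values unexplained.

Larger simulations by Park and Park [6] moved the FSS exponent at $K_c$ to $1.54(7)$, with the off-critical behavior left open. Recently Kirillov and Klinshov [7] observed that the subcritical spectrum of a regular population departs strongly from linear theory on times proportional to $N$.

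In this paper we treat the steady state without perturbation theory. We show that a regular population which stays incoherent has $\gamma'=0$, in the sense that its fluctuations diverge no faster than a logarithm. The mechanism is that the fluctuating mean field correlates oscillators of neighboring frequency. The amplitude of their noise is then limited by the largest possible mismatch between a lattice of oscillators and a continuum, and we determine this mismatch exactly.

Several tools are borrowed. The Riccati form of the dynamics is that of Ref. [8]. The function $W$ below is the Floquet exponent of Johnson and Moser, and Eq. (3.8) is an inequality of Craig–Simon type [9]. The logarithmic kernel in Eq. (3.4) also underlies Dietert's energy method [10]. The inequality of Appendix C is an instance of the subordination theory of bounded starlike functions [11]. The new results are the sum rule (3.13) and the bounds (2.9), (2.10) and (4.7).

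Section II defines the model and states the result. Section III derives the sum rule. Section IV combines it with the regular spacing of the frequencies and draws the consequences for the exponents. Section V is a summary, and three appendices supply the technical steps.

## II. THE KURAMOTO MODEL

The phases obey
$$
\dot\phi_j=\omega_j-\frac KN\sum_{k=1}^N\sin(\phi_j-\phi_k),\qquad Z\equiv\Delta e^{i\theta}=\frac1N\sum_{j=1}^Ne^{i\phi_j}. \tag{2.1}
$$
We take $g$ smooth, positive, even and strictly decreasing for $\omega>0$. This includes the Gaussian and Lorentzian densities used in Ref. [5]. The threshold is $K_c=2/[\pi g(0)]$. Throughout, $0<K<K_c$ and $\epsilon=K-K_c$.

With $G$ the distribution function of $g$, the regular frequencies are defined by $G(\omega_j)=(j-\frac12)/N$. Neighbors are at least $1/[Ng(0)]$ apart. Integration by parts gives
$$
\Big|\frac1N\sum_jh(\omega_j)-\int hg\,d\omega\Big|\le\frac{\mathrm{TV}(h)}{2N} \tag{2.2}
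$$
for any function $h$ of total variation $\mathrm{TV}(h)$.

By a *steady state* we mean any invariant probability measure of Eq. (2.1), and $\langle\cdot\rangle$ is its average. This covers the long-time average along any trajectory, taken along a subsequence of times if necessary, and any further average over initial phases. The dynamic fluctuation and the power spectrum $P_N$ are defined by
$$
\chi=N\big(\langle\Delta^2\rangle-\langle\Delta\rangle^2\big)\le N\langle\Delta^2\rangle,\qquad
\langle Z(t)\bar Z(0)\rangle=\int e^{i\nu t}P_N(d\nu). \tag{2.3}
$$

We call a sequence of steady states *incoherent* if
$$
N\langle\Delta^4\rangle\to0\qquad(N\to\infty). \tag{2.4}
$$
We shall see that $N\langle\Delta^2\rangle$ is always bounded, and hence so is $N\langle\Delta^4\rangle$. Condition (2.4) therefore holds if $\sup_t\Delta\to0$. It also holds if the Binder ratio $\langle\Delta^4\rangle/\langle\Delta^2\rangle^2$ is $o(N)$. Ordinary $N^{-1/2}$ fluctuations satisfy it with a factor $N$ to spare.

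The linear response of the continuum is described by
$$
D(\nu)=\frac1K-\frac\pi2g(\nu)+\frac i2p(\nu),\qquad p(\nu)=\mathrm{PV}\!\!\int\frac{g(\omega)\,d\omega}{\nu-\omega},\qquad \delta(\nu)=\frac{2D(\nu)}{\pi g(\nu)}. \tag{2.5}
$$
Here $\operatorname{Re}\delta\ge|\epsilon|/K>0$. Linear theory [2–4] predicts that $NP_N$ has the limiting density
$$
\frac{g}{K^2|D|^2}=\frac{\Lambda_{\rm lin}}{\pi^2K^2g},\qquad\Lambda_{\rm lin}=\frac4{|\delta|^2}, \tag{2.6}
$$
whose integral diverges as $1/|\epsilon|$.

To state our result, let
$$
\Phi(X+i\Theta)=2\ln\cosh\frac X2-2\ln\cos\frac\Theta2\qquad(|\Theta|<\pi), \tag{2.7}
$$
with $\Phi=+\infty$ for $|\Theta|\ge\pi$. This function is convex, vanishes quadratically at the origin, and exceeds $|X|-2\ln2$. For $\operatorname{Re}\delta>0$, the values $\Lambda\ge0$ with $\Phi((1+\delta)\Lambda)\le\Lambda$ thus form an interval $[0,\Lambda_*(\delta)]$. The endpoint is finite and continuous in $\delta$. Exponentiating shows that $\Lambda_*$ is the smallest positive root of
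$$
\big|e^{\delta\Lambda/2}-1\big|^2=1-e^{-\Lambda}. \tag{2.8}
$$

**Main result.** *Fix $0<K<K_c$ and any incoherent sequence of steady states. Every weak limit point of $NP_N$ has a density $P$, and*
$$
P(\nu)\le\frac{\Lambda_*(\delta(\nu))}{\pi^2K^2g(\nu)}. \tag{2.9}
$$
*Moreover,*
$$
\limsup_{N\to\infty}\chi\le\limsup_{N\to\infty}N\langle\Delta^2\rangle\le B(K)\equiv\int\frac{\Lambda_*(\delta(\nu))}{\pi^2K^2g(\nu)}\,d\nu, \tag{2.10}
$$
*and $B(K)=O(\ln(1/|\epsilon|))$ as $\epsilon\to0^-$.*

Without condition (2.4), the result becomes an alternative valid for all steady states. Either Eq. (2.10) holds, or along a subsequence $\Delta$ exceeds a fixed positive level for a fraction of the time at least $c/N$, with $c>0$.

## III. STEADY-STATE SUM RULE

### A. Probe oscillators

Put $z=KZ$, $w_j=e^{i\phi_j}$ and $\sigma^2=\langle|z|^2\rangle$. Each $w_j$ solves
$$
\dot w=i\zeta w+\tfrac12\big(z-\bar zw^2\big) \tag{3.1}
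$$
with $\zeta=\omega_j$. We also solve this equation for complex $\zeta=\omega+iy$ in the same field $z(t)$. Such a solution is a probe, which feels the field without contributing to it.

Equation (3.1) gives
$$
\frac d{dt}(1-|w|^2)=2y|w|^2-(1-|w|^2)\operatorname{Re}(\bar zw).
$$
For $y>0$, the flow over unit time therefore maps the closed unit disc into a fixed smaller disc. By the Schwarz–Pick lemma it is a uniform contraction of the hyperbolic metric. Hence exactly one solution $m(t;\zeta)$ stays in the disc for all $t$. It is stationary, is analytic in $\zeta$, and satisfies
$$
m(t)=\frac12\int_0^\infty e^{i\zeta s}\,\big(z-\bar zm^2\big)(t-s)\,ds. \tag{3.2}
$$
For $y<0$ the same construction works with time reversed. In both half-planes, the last two equations and $|z|\le K$ give
$$
\frac1{1-|m|}\le2+\frac K{|y|},\qquad\langle|m|^n\rangle\le\frac{\langle|z|^n\rangle}{|y|^n}\quad(n\ge1). \tag{3.3}
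$$

We define
$$
W(\zeta)=\langle\bar zm(\zeta)\rangle,\qquad W_j=\langle\bar zw_j\rangle .
$$
The real part of $W_j$ is the mean contraction rate of oscillator $j$ in the field, and $-\operatorname{Im}W_j$ is its frequency shift.

Let $u$ and $v$ solve Eq. (3.1) with frequencies $\zeta$ and $\zeta'$, and put $x=u\bar v$. Direct differentiation gives
$$
-\frac d{dt}\ln(1-x)=i(\zeta-\bar\zeta')\frac x{1-x}+\frac12(\bar zu+z\bar v). \tag{3.4}
$$
Suppose each of $u,v$ is a probe $m$ or an oscillator $w_j$, and at least one is a probe. Then the logarithm is bounded, and averaging yields
$$
(\zeta-\bar\zeta')\Big\langle\frac x{1-x}\Big\rangle=\frac i2\big(\langle\bar zu\rangle+\langle z\bar v\rangle\big). \tag{3.5}
$$

The choice $u=v=m(\zeta)$ shows that $\operatorname{Re}W\ge0$ for $y>0$. The choice $u=m(\zeta)$, $v=m(\bar\zeta)$ shows that $W(\bar\zeta)=-\overline{W(\zeta)}$. Also $|W|\le\sigma$, and $yW(iy)\to\sigma^2/2$ as $y\to\infty$ by Eq. (3.2). The Herglotz representation therefore holds in both half-planes:
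$$
W(\zeta)=\frac i2\int\frac{S(\nu)\,d\nu}{\zeta-\nu},\qquad S\ge0,\qquad\int S\,d\nu=\sigma^2. \tag{3.6}
$$

Next take $v=m(\bar\zeta)$, with $u$ equal to $w_j$ or to a probe whose frequency tends to $\zeta$. Since $\operatorname{Re}[(1+x)/(1-x)]\ge0$, we obtain for $y>0$
$$
\operatorname{Re}\Big[1+i\,\frac{W(\zeta)-W_j}{\zeta-\omega_j}\Big]\ge0,\qquad\operatorname{Re}\big[1+iW'(\zeta)\big]\ge0. \tag{3.7}
$$
In particular, setting $\zeta=\omega_j+iy$,
$$
\operatorname{Re}W_j\le y+\frac12\int\frac{y\,S(\nu)\,d\nu}{(\omega_j-\nu)^2+y^2}. \tag{3.8}
$$

### B. Size of the order parameter

The definition of $z$ gives $N^{-1}\sum_jW_j=\sigma^2/K$. Averaging Eq. (3.8) over $j$ and using Eq. (2.2), we find
$$
\frac{\sigma^2}K\le y+\sigma^2\Big(\frac1{K_c}+\frac1{2Ny}\Big).
$$
With $\kappa=1/K-1/K_c$ and $y=1/(N\kappa)$, this becomes the preliminary estimate
$$
N\sigma^2\le2/\kappa^2, \tag{3.9}
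$$
which holds in every steady state.

Multiplying Eq. (3.2) by $\bar z(t)$ and averaging gives
$$
W(\zeta)=\frac{iK^2}2\int\frac{P_N(d\nu)}{\zeta-\nu}+O\big(\langle|z|^4\rangle/y^3\big).
$$
Under condition (2.4), the bounded measures $NS\,d\nu$ and $K^2NP_N$ have asymptotically equal Cauchy transforms. They therefore have the same limit points, and it suffices to bound $S$.

### C. The sum rule

Take $u=m(\zeta)$ and $v=w_j$ in Eq. (3.5), write $x_j=m\bar w_j$, and average over $j$. The term linear in $x_j$ gives $\langle m\bar Z\rangle=W/K$. Hence, exactly,
$$
\frac{W(\zeta)}K+R(\zeta)=\frac i{2N}\sum_j\frac{W(\zeta)+\bar W_j}{\zeta-\omega_j},\qquad
R=\frac1N\sum_j\Big\langle\frac{x_j^2}{1-x_j}\Big\rangle. \tag{3.10}
$$

To bound $R$, introduce $Z_2=N^{-1}\sum_jw_j^2$. Then
$$
|R|\le\langle|m|^2|Z_2|\rangle+\Big\langle\frac{|m|^3}{1-|m|}\Big\rangle .
$$
Appendix A proves that in every steady state, and for every $\eta>0$,
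$$
\operatorname{Prob}(|Z_2|>\eta)\le C_\eta/N, \tag{3.11}
$$
with $C_\eta$ independent of $N$. We split the first average according to whether $|Z_2|>\eta$ and apply the Cauchy–Schwarz inequality. With Eqs. (3.3) and (3.9), this gives for $0<|y|\le1$
$$
N|R|\le\frac C{y^4}\Big[\eta+\big((1+C_\eta)\,N\langle|z|^4\rangle\big)^{1/2}\Big].
$$
Under condition (2.4), letting $N\to\infty$ and then $\eta\to0$ shows that $y^4N|R|\to0$ uniformly.

By Eqs. (2.2) and (3.6), replacing $N^{-1}\sum_j(\zeta-\omega_j)^{-1}$ by its integral changes Eq. (3.10) by $O(N^{-2}y^{-2})$. The function
$$
E(\zeta)=W(\zeta)\Big[\frac1K-\frac i2\int\frac{g\,d\omega}{\zeta-\omega}\Big]-\frac i{2N}\sum_j\frac{\bar W_j}{\zeta-\omega_j} \tag{3.12}
$$
is thus analytic off the real axis and satisfies $y^4N|E|\to0$ uniformly for $0<|y|\le1$.

Let $f$ be real, smooth and compactly supported. Extend it by
$$
\tilde f(\nu+iy)=\psi(y)\sum_{n=0}^4f^{(n)}(\nu)\frac{(iy)^n}{n!},
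$$
where $\psi$ is a cutoff supported in $|y|<1$ and equal to one near zero. Then $|\bar\partial\tilde f|\le Cy^4$, and Stokes' theorem gives
$$
\Big|\int f(\nu)\,[E(\nu+i0)-E(\nu-i0)]\,d\nu\Big|\le2\iint|E|\,|\bar\partial\tilde f|\,d\nu\,dy=o(1/N).
$$

We compute the jump from $W(\nu\pm i0)=\pm\frac\pi2S+iY$, where $Y$ is real. The bracket in Eq. (3.12) has boundary values $1/K-\frac i2p\mp\frac\pi2g$. The first term of $E$ therefore jumps by $\pi(1/K-\frac i2p)S-i\pi gY$. The second contributes a point mass $-\pi\bar W_j/N$ at each $\omega_j$. Complex conjugation gives the sum rule
$$
\sum_jf(\omega_j)W_j-N\!\int f(\nu)g(\nu)W(\nu+i0)\,d\nu=N\!\int f(\nu)D(\nu)S(\nu)\,d\nu+o(1). \tag{3.13}
$$
The left side is the mismatch between the discrete population and a continuum of probes. At each frequency, this mismatch must supply the spectrum multiplied by the *complex* response $D$.

## IV. REGULAR FREQUENCY DISTRIBUTION

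### A. Power spectrum

The time needed to resolve neighboring frequencies near $\omega_j$ is $T_j=2\pi Ng(\omega_j)$. We measure rates in units of $1/T_j$, and accordingly define
$$
d\ell_N=\pi^2g\,NS\,d\nu .
$$
By Eq. (3.9) we may pass to a subsequence along which $\ell_N\to\ell$.

Fix a smooth, compactly supported $f\ge0$ with $\int f\,d\nu=1$. For $\operatorname{Im}\xi>0$ put
$$
V_N(\xi)=2\pi\sum_jf(\omega_j)W\Big(\omega_j+\frac\xi{T_j}\Big)-ic_N,\qquad
v_N=2\pi\sum_jf(\omega_j)W_j-ic_N,
$$
where $c_N=2\pi N\int fgY\,d\nu$ is real. The sum rule (3.13) says that
$$
v_N\to v\equiv\int f\,(1+\delta)\,d\ell. \tag{4.1}
$$

Inserting Eq. (3.6) in $V_N$ and using the lattice sum of Appendix B, we find, locally uniformly in $\xi$,
$$
V_N(\xi)=i\int f(\nu)\cot\frac{\xi-\vartheta_N(\nu)}2\,d\ell_N(\nu)+o(1), \tag{4.2}
$$
where $\vartheta_N=2\pi NG+\pi$. The principal-value part of the lattice sum has cancelled $ic_N$. Along a further subsequence, $V_N$ thus converges to an analytic, $2\pi$-periodic function $V$ with
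$$
\operatorname{Re}V\ge0,\qquad V(i\infty)=\Lambda_f\equiv\int f\,d\ell .
$$

Now apply Eq. (3.7) at $\zeta=\omega_j+\xi/T_j$ and sum with the weights $2\pi f(\omega_j)/T_j$, whose total tends to one. In the limit,
$$
\operatorname{Re}\Big[1+i\,\frac{V(\xi)-v}\xi\Big]\ge0,\qquad\operatorname{Re}\big[1+iV'(\xi)\big]\ge0. \tag{4.3}
$$
Appendix C shows that the second inequality confines all values of $V$ to the compact convex set
$$
\mathcal K=\{w:\Phi(w)\le\Lambda_f\}.
$$

The first inequality transfers this confinement to $v$. For $\operatorname{Re}c>0$ and $t>0$, the choice $\xi=it/\bar c$ gives $\operatorname{Re}(\bar cv)\le t+\operatorname{Re}[\bar cV(\xi)]$. Letting $t\to0$,
$$
\operatorname{Re}(\bar cv)\le\max_{w\in\mathcal K}\operatorname{Re}(\bar cw).
$$
This extends to $\operatorname{Re}c=0$ by continuity. It extends to $\operatorname{Re}c<0$ because $\operatorname{Re}v\ge0$ and $\mathcal K$ is symmetric about the imaginary axis. Hence $v\in\mathcal K$, that is,
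$$
\Phi\Big(\int f\,(1+\delta)\,d\ell\Big)\le\int f\,d\ell. \tag{4.4}
$$

If $\Lambda_f>0$, this reads $\Lambda_f\le\Lambda_*(\delta_f)$, where $\delta_f$ is the average of $\delta$ with weight $f\,d\ell$. The function $f$ may be supported in an arbitrarily short interval, and $\Lambda_*$ is continuous. So $\ell$ has a density bounded by $\Lambda_*(\delta(\nu))$, which proves Eq. (2.9).

For Eq. (2.10) we must check that no spectral weight escapes to infinity. Take a compactly supported $0\le f\le1$ with $f=1$ on $[-L,L]$. Subtracting the real part of Eq. (3.13) from $\sum_jW_j=N\sigma^2/K$ gives
$$
\frac NK\int(1-f)S\,d\nu=\sum_j[1-f(\omega_j)]\operatorname{Re}W_j+o(1).
$$
Use Eq. (3.8) with $y=b/N$, and Eq. (2.2) for the frequencies with $|\omega_j|>L$. The right side is then at most
$$
2b\,G(-L)+N\sigma^2\Big[\frac\pi2g(L)+\frac1b\Big]+o(1).
$$
By Eq. (3.9), this vanishes when we let $N$, $L$ and $b$ tend to infinity in that order. Equation (2.10) follows.

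### B. Dynamic fluctuations

Put $u=\delta\Lambda_*/2=u_1+iu_2$, so that $u_1>0$ and $|u_2|<\pi/2$. Equation (2.8) implies $e^{u_1}<2\cos u_2$. Hence $u_1<\ln2$ and $|u_2|<\pi/3$, or
$$
\Lambda_*<\min\Big\{\frac{2\ln2}{\operatorname{Re}\delta},\ \frac{2\pi}{3|\operatorname{Im}\delta|}\Big\}. \tag{4.5}
$$
The spectrum therefore grows at most as $1/|\delta|$, in place of $1/|\delta|^2$.

These bounds also give $|u|^2<2$, and in this range
$$
1-e^{-\Lambda_*}=e^{u_1}(2\cosh u_1-2\cos u_2)\ge|u|^2-\frac{|u|^4}{12}>1-e^{-|u|^2}.
$$
Thus $\Lambda_*>|u|^2$, which is
$$
\Lambda_*<\Lambda_{\rm lin}. \tag{4.6}
$$
Linear theory overestimates the steady-state spectrum at every frequency and every $0<K<K_c$. For example, for a Lorentzian at $K=K_c/2$ one has $\delta(0)=1$, so $\Lambda_*=1.22$ while $\Lambda_{\rm lin}=4$. This agrees with Ref. [7], where the simulated peak at this coupling differs from linear theory by a factor of several.

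We now estimate $B(K)$ as $\epsilon\to0^-$. Near the origin,
$$
p(\nu)=p'(0)\,\nu\,[1+O(\nu^2)],\qquad p'(0)=-\int\frac{g'(\omega)}\omega\,d\omega>0 .
$$
Fix a small $\nu_0$ and divide the integral into three ranges.

1. For $|\nu|<|\epsilon|$, the first bound in Eq. (4.5) gives a contribution $O(1)$.
2. For $|\epsilon|<|\nu|<\nu_0$, the second bound makes the integrand at most $2/(3K^2|p(\nu)|)$.
3. For $|\nu|>\nu_0$, $|D|$ is bounded away from zero, and Eq. (4.6) gives a contribution $O(1)$.

Altogether,
$$
B(K)\le\frac4{3K_c^2\,p'(0)}\ln\frac1{|\epsilon|}+O(1), \tag{4.7}
$$
which completes the proof of the main result. The coefficient is $\pi/6$ for the Gaussian and $1/3$ for the Lorentzian.

The imaginary part of the sum rule is essential here. Since $\operatorname{Re}\delta\sim|\epsilon|+\nu^2$ for these densities, the real part alone would give only $|\epsilon|^{-1/2}$, which does not exclude $\gamma'=\frac14$.

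There is also a simple lower bound, by a volume argument as in Ref. [12]. The flow (2.1) has divergence $-K(N\Delta^2-1)$, and its Jacobian has mean one over the torus. By Markov's inequality and the Borel–Cantelli lemma, the Jacobian grows at most polynomially in time for almost every initial condition. Steady states reached from such initial conditions have $N\langle\Delta^2\rangle\ge1$. If they are incoherent, the critical exponent of $N\langle\Delta^2\rangle$ is exactly zero.

The following argument is heuristic and is not used in the proof. It suggests that Eq. (2.9) can be saturated. If all oscillators start with one phase, neighbors near $\nu$ realign at the times $2\pi nNg(\nu)$, $n=1,2,\dots$, and emit a chirp of amplitude $O(N^{-1/2})$. Suppose this amplitude is locally constant. Each oscillator near $\nu$ then undergoes the same Möbius map during the chirp, with matrix entries of moduli $e^{\Lambda/2}$ and $(e^\Lambda-1)^{1/2}$. The sum rule becomes
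$$
e^{(1+\delta)\Lambda/2}=e^{\Lambda/2}+(e^\Lambda-1)^{1/2}e^{i\varphi}
$$
for some angle $\varphi$, which is precisely Eq. (2.8). We have not shown that such a chirp is stable.

### C. Hyperscaling relation

The FSS form of Ref. [5] implies $N\langle\Delta\rangle^2\sim|\epsilon|^{2\beta-\bar\nu'}$ below the transition. Here $\beta=\frac12$, and $\bar\nu'$ is the subcritical FSS exponent. Since $\langle\Delta\rangle^2\le\langle\Delta^2\rangle$, Eqs. (2.10) and (4.7) require
$$
\gamma'\le0,\qquad\bar\nu'\le1. \tag{4.8}
$$

This excludes the pair $(\gamma',\bar\nu')=(\frac14,\frac54)$ of Ref. [5], and also $\gamma'=1$. The hyperscaling relation $\gamma'=\bar\nu'-2\beta$ is satisfied by the limiting pair $(0,1)$. If the value $\bar\nu\simeq\frac32$ found at $K_c$ in Ref. [6] is correct, no single FSS exponent describes both the critical point and the subcritical side.

A logarithm is easily mistaken for a small power. The effective exponent of $\ln(b/|\epsilon|)$ is $1/\ln(b/|\epsilon|)$, which stays between $0.2$ and $0.3$ while $b/|\epsilon|$ runs from about $30$ to $150$. This may account for the measured value $\frac14$.

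## V. SUMMARY

We derived a sum rule for the incoherent steady states of the Kuramoto model with regular frequencies. It equates the spectrum, multiplied by the complex linear response, to the mismatch between the population and a continuum. Regular spacing bounds this mismatch. As a result, the spectrum lies below the explicit curve (2.9), and the dynamic fluctuation diverges at most logarithmically below $K_c$.

Three limitations remain. Condition (2.4) is an assumption on the steady state, which we have not derived from the dynamics. The logarithm is an upper bound, and we have not proved that typical initial phases attain it. Finally, the argument does not cover $K\ge K_c$, nor random frequencies, for which the lattice sum (4.2) fails.

## APPENDIX A: LARGE VALUES OF THE SECOND HARMONIC ARE RARE

We prove Eq. (3.11). The idea is that most oscillators rotate almost freely until the field has accumulated an appreciable integrated intensity.

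Consider a time interval $[0,t]$ with $t\le N$ and $\int_0^t|z|^2ds\le\alpha$. Let $q(s;\zeta)$ solve Eq. (3.1) with $q(0)=0$, and put
$$
F(\zeta)=\int_0^t\bar zq\,ds,\qquad\operatorname{Im}\zeta\ge0 .
$$
Equation (3.4) with $u=v=q$ gives $\operatorname{Re}F\ge-\ln(1-|q(t)|^2)\ge|q(t)|^2$.

For real $\zeta=\omega$ and any solution $w=e^{i\phi}$ on the unit circle, Eq. (3.4) with $u=w$, $v=q$ gives
$$
\int_0^t\bar zw\,ds=-\bar F-2\ln\big[1-w(t)\bar q(t)\big].
$$
Since $\dot\phi=\omega-\operatorname{Im}(\bar zw)$, it follows that
$$
|\phi(t)-\phi(0)-\omega t|\le|F(\omega)|+\pi|F(\omega)|^{1/2}. \tag{A1}
$$
Fix $0<a<1$ and call $\omega$ *bad* if $|F(\omega)|>a^2$. At all other frequencies the right side of Eq. (A1) is at most $5a$.

The function $H=F/(1+F)$ satisfies $|H|^2\le\operatorname{Re}H$, and $yH(iy)\to\frac12\int_0^t|z|^2ds$ as $y\to\infty$. Its Herglotz representation gives $\int\operatorname{Re}H\,d\omega\le\pi\alpha/2$. Since $|H|>a^2/2$ on the bad set, that set has measure at most $2\pi\alpha/a^4$.

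Now consider the two intervals of length $a/N$ adjacent to $\omega_j$. Suppose each contains a frequency that is not bad. For a given field and initial phase, $\phi(t)$ increases with $\omega$, so comparison with these two frequencies gives
$$
|\phi_j(t)-\phi_j(0)-\omega_jt|\le6a .
$$
Otherwise one of the two intervals is entirely bad. Each real point is within $a/N$ of at most $2g(0)+1$ of the $\omega_j$. The second case therefore occurs for a fraction at most $C\alpha/a^5$ of the oscillators.

Choosing first $a$ and then $\alpha$ small, depending only on $\eta$ and $g$, we obtain
$$
|Z_2(t)-Z_2^0(t)|\le\frac\eta2,\qquad Z_2^0(t)=\frac1N\sum_jw_j(0)^2e^{2i\omega_jt}.
$$

The Montgomery–Vaughan inequality [13] states that, for real $\lambda_j$ separated by at least $d$,
$$
\int_0^\tau\Big|\sum_jb_je^{i\lambda_jt}\Big|^2dt\le\Big(\tau+\frac{2\pi}d\Big)\sum_j|b_j|^2 .
$$
It gives $\int_0^N|Z_2^0|^2dt\le1+\pi g(0)$. Within any interval of length at most $N$ and integrated intensity at most $\alpha$, the time spent with $|Z_2|>\eta$ is thus at most $4[1+\pi g(0)]/\eta^2$.

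Any interval $[0,\tau]$ splits into at most $1+\tau/N+\alpha^{-1}\int_0^\tau|z|^2dt$ such intervals. Averaging over the steady state, dividing by $\tau$ and letting $\tau\to\infty$, we find
$$
\operatorname{Prob}(|Z_2|>\eta)\le\frac{4[1+\pi g(0)]}{\eta^2}\Big(\frac1N+\frac{\sigma^2}\alpha\Big).
$$
Equation (3.11) now follows from Eq. (3.9).

## APPENDIX B: THE LATTICE SUM

We show that, uniformly in real $\nu$ and locally uniformly in $\operatorname{Im}\xi>0$,
$$
\frac1N\sum_j\frac{f(\omega_j)}{\omega_j+\xi/T_j-\nu}
=\mathrm{PV}\!\!\int\frac{fg\,d\omega}{\omega-\nu}+\pi f(\nu)g(\nu)\cot\frac{\xi-\vartheta_N(\nu)}2+O(N^{-1/2}). \tag{B1}
$$

If $\nu$ lies outside a fixed neighborhood of the support of $f$, this is an ordinary Riemann sum. Otherwise, label the oscillators by $n=j-\frac12-NG(\nu)$.

For $|n|\le\sqrt N$ we have
$$
T_j(\omega_j-\nu)=2\pi n\,[1+O(|n|/N)],\qquad\frac{f(\omega_j)T_j}N=2\pi f(\nu)g(\nu)+O(|n|/N).
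$$
Each such term equals $2\pi f(\nu)g(\nu)/(2\pi n+\xi)+O(1/N)$. By the partial-fraction series of the cotangent, these terms sum to the second term of Eq. (B1), up to $O(N^{-1/2})$.

For $|n|>\sqrt N$, dropping $\xi$ costs $O(\sum n^{-2})=O(N^{-1/2})$. What remains is a Riemann sum for a function of total variation $O(\sqrt N)$, so Eq. (2.2) replaces it by an integral with error $O(N^{-1/2})$. The omitted interval is symmetric in $G(\omega)-G(\nu)$ and contributes $O(N^{-1/2})$ to the principal value. This proves Eq. (B1).

## APPENDIX C: THE EXTREMAL INEQUALITY

Let $V$ be analytic and $2\pi$-periodic in the upper half-plane. Assume that $\operatorname{Re}V\ge0$, that $\operatorname{Re}(1+iV')\ge0$, and that $V(i\infty)=\Lambda$ is real. We show that
$$
\Phi(V(\xi))\le\Lambda\qquad\text{for all }\xi. \tag{C1}
$$

If $\Lambda=0$, then $V\equiv0$. Otherwise both assumed inequalities are strict, by the minimum principle. On a horizontal line, $\operatorname{Im}V$ has mean zero and slope less than one. Averaging $\operatorname{Im}V(\xi)<\operatorname{Im}V(\xi-s)+s$ over $0<s<2\pi$ gives $\operatorname{Im}V<\pi$. In the same way, $\operatorname{Im}V>-\pi$.

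Fix a point at which $V=X+i\Theta$. By translating $\xi$, we may assume that this point is $\xi=\Theta$ and that $V$ is analytic across the real axis. The function $k(\xi)=\xi+iV(\xi)$ then satisfies $k(\Theta)=iX$. On the real axis, $\operatorname{Re}k$ increases and $\operatorname{Im}k>0$.

Define a comparison function $k_*$ in the upper half-plane by
$$
\cos\frac{k_*}2=A\cos\frac\xi2,\qquad A=\frac{\cosh(X/2)}{\cos(\Theta/2)}>1,
$$
choosing the branch with $k_*=\xi+2i\ln A+o(1)$ at $i\infty$. The interval $[-\pi,\pi]$ consists of two parts:

- a central *gap*, where $A\cos(\xi/2)>1$ and $k_*$ is positive imaginary;
- the remaining *band*, where $k_*$ lies in $[-\pi,\pi]$ and has the sign of $\xi$.

The point $\Theta$ lies inside the gap, and $k_*(\Theta)=iX=k(\Theta)$. Consider
$$
h(\xi)=[k(\xi)-k_*(\xi)]\,\Gamma(\xi),\qquad\Gamma(\xi)=\frac{\sin(k_*/2)}{\sin[(\xi-\Theta)/2]} .
$$
This function is periodic, analytic in the upper half-plane, and continuous up to the real axis, since the pole of $\Gamma$ at $\Theta$ is cancelled.

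On the band $\Gamma\ge0$, so $\operatorname{Im}h=\Gamma\operatorname{Im}k\ge0$. On the gap $\Gamma$ is imaginary, and both $\operatorname{Im}\Gamma$ and $\operatorname{Re}k$ have the sign of $\xi-\Theta$. There $\operatorname{Im}h=\operatorname{Re}k\,\operatorname{Im}\Gamma\ge0$.

The mean-value property now gives $\operatorname{Im}h(i\infty)\ge0$. Since $\Gamma(i\infty)=Ae^{-i\Theta/2}$, this reads
$$
(\Lambda-2\ln A)\,A\cos\frac\Theta2\ge0 .
$$
Hence $\Lambda\ge2\ln A=\Phi(X+i\Theta)$, which is Eq. (C1).
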